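# A short proof of the composition theorem for SG Fourier integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ascanelli and Coriasco proved that a product of SG Fourier integral operators with phases close to $x\cdot\xi$ is again such an operator. We prove this by integrating by parts in a single integral. The proof uses no pseudodifferential calculus, no inverse operators, and no splitting of the integral into stationary and non-stationary parts. It also gives an explicit smallness threshold and controls the symbol estimates as the number of factors grows.

## 1. The theorem

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. The class $S^{m,\mu}$ consists of the $a\in C^\infty(\mathbb R^{2n})$ for which all the seminorms
$$|a|^{m,\mu}_l=\max_{|\alpha+\beta|\le l}\ \sup_{x,\xi}\ \langle x\rangle^{|\alpha|-m}\langle\xi\rangle^{|\beta|-\mu}\,|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|$$
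are finite. We abbreviate $|J|_l=|J|_l^{1,1}$.

A *phase* is a function $\varphi=x\cdot\xi+J$ with $J\in S^{1,1}$ real. The regular phases $\mathcal P_r(\tau)$ of [1] satisfy $|J|_2\le\tau$, and this is all we use. Conversely, $|J|_2\le\tau<1/n$ implies $\varphi\in\mathcal P_r(\tau)$ with $r=(1-n\tau)^n$. For $u$ in the Schwartz space $\mathcal S$, put
$$\operatorname{Op}_\varphi(a)u(x)=(2\pi)^{-n}\int e^{i\varphi(x,\xi)}a(x,\xi)\hat u(\xi)\,d\xi .$$
Write $I_\varphi=\operatorname{Op}_\varphi(1)$ and $\operatorname{Op}=\operatorname{Op}_{x\cdot\xi}$. A star on an operator denotes its formal adjoint.

The *multi-product* $\varphi_1\sharp\cdots\sharp\varphi_M(x,\xi)$ is the critical value of
$$\sum_{j=1}^M\varphi_j(x_{j-1},\xi_j)-\sum_{j=1}^{M-1}x_j\cdot\xi_j,\qquad x_0=x,\quad \xi_M=\xi,$$
with respect to the remaining variables. The empty multi-product is $x\cdot\xi$.

**Theorem 1.** *Let $M\ge2$, and let $\varphi_j=x\cdot\xi+J_j$ be phases with $\sum_{j=1}^M|J_j|_2\le\tau\le(16n)^{-2}$. Let $a_j\in S^{m_j,\mu_j}$ and $A_j=\operatorname{Op}_{\varphi_j}(a_j)$. Then*
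$$\Phi_j=\varphi_1\sharp\cdots\sharp\varphi_j,\qquad \Phi_{M,j}=\varphi_j\sharp\cdots\sharp\varphi_M$$
*are well-defined phases, each satisfying $|\Phi-x\cdot\xi|_2\le 8n\tau$, and the following hold.*

**(i)** *Let $Q_j=\operatorname{Op}_{\Phi_j}(q_j)$ and $Q_{M,j}=\operatorname{Op}_{\Phi_{M,j}}(q_{M,j})$, with $q_j,q_{M,j}\in S^{0,0}$. Then*
$$R_j=I_{\Phi_{j-1}}A_jQ_j^*,\qquad R_{M,j}=Q_{M,j}^*A_jI_{\Phi_{M,j+1}}$$
*belong to $\operatorname{Op}(S^{m_j,\mu_j})$. If $Q_j^*I_{\Phi_j}=I=I_{\Phi_{M,j}}Q_{M,j}^*$ for all $j$, then*
$$A_1\cdots A_M=R_1\cdots R_M\,I_{\Phi_M}=I_{\Phi_{M,1}}R_{M,1}\cdots R_{M,M}.$$

**(ii)** *$A_1\cdots A_M=\operatorname{Op}_{\Phi_M}(a)$ with $a\in S^{m,\mu}$, where $m=\sum m_j$ and $\mu=\sum\mu_j$.*

**(iii)** *Let $s\ge\sum(|m_j|+|\mu_j|)$ be an integer, and let $\mathcal B$ be any bounded subset of $S^{1,1}$ containing the $J_j$. For every $l\ge0$,*
$$|a|_l^{m,\mu}\le C^M\prod_{j=1}^M|a_j|_{l'}^{m_j,\mu_j},\qquad l'=33l+4s+12n+10,$$
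*where $C$ depends only on $n,l,s,\mathcal B$.*

This contains the main theorem of Ascanelli and Coriasco [1, Theorem 4.3], with two necessary corrections to the printed form of (i).

* The order of $R_j$ and $R_{M,j}$ is printed as $(0,0)$. For trivial phases these operators equal $A_j$, so the order must be $(m_j,\mu_j)$, as in the proof in [1].
* The second factorization is printed with the stars interchanged, so that $R_{M,j}=Q_{M,j}A_jI^*_{\Phi_{M,j+1}}$. That factorization also holds, by telescoping, but its factors need not be pseudodifferential. For $\varphi_M=(x+c)\cdot\xi$ and $a_M=1$, its last factor is translation by $2c$.

### Earlier work

The only proof of the SG theorem that I know is the one in [1]; the later papers [2, 3] quote it. It follows the scheme of H. Kumano-go and Taniguchi [7, Chapter 10]. It estimates the multi-product of phases, inverts $I_\varphi$, computes $I_{\varphi_1}I_{\varphi_2}$ by cutting an integral into four pieces, and obtains (i) from Coriasco's calculus [5]. Parts (ii) and (iii) are then deduced from (i).

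For symbol classes that are uniform in $x$, Fujiwara, N. Kumano-go and Taniguchi [6] and N. Kumano-go [8] gave direct proofs of the analogue of (iii). Their results do not cover SG phases, whose Hessians have blocks of sizes $\langle\xi\rangle/\langle x\rangle$ and $\langle x\rangle/\langle\xi\rangle$, both unbounded.

I take from [6, 8] the idea of estimating the whole multiple integral at once. The contraction that finds the critical point, and the translation to that point, are as in [7, 1].

### What is new

Two devices shorten the argument.

1. We write every product as an alternating chain of perturbed Fourier transforms. This treats $x$ and $\xi$ alike, and one result then covers all compositions in Theorem 1, including those with adjoints.
2. We integrate by parts in each variable $z_k$ of the chain at the variable scale
$$\delta_k=\Big(\frac{\langle z_k\rangle}{\langle z_{k-1}\rangle+\langle z_{k+1}\rangle}\Big)^{1/2}.$$
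At this scale all derivatives of the phase of order at least two are bounded *everywhere*, so the integral need not be cut into pieces.

The conclusion is also stronger. The threshold for $\tau$ depends only on $n$. For bounded $s$, the index $l'$ is independent of $M$ and the constant grows at most exponentially.

Sections 2 and 3 contain the whole proof and use none of the references. Section 4 is a complement showing that the inverses assumed in (i) exist.

## 2. Reduction to chains

For $f(x,y)=\pm x\cdot y+J(x,y)$, with $J\in S^{1,1}$ real and $n|J|_2\le\frac12$, define
$$T(f,b)u(x)=(2\pi)^{-n/2}\int e^{if(x,y)}b(x,y)u(y)\,dy .$$
The map $(b,u)\mapsto T(f,b)u$ is continuous from $S^{m,\mu}\times\mathcal S$ to $\mathcal S$. Indeed, $\langle\partial_yf\rangle\asymp\langle x\rangle$, so each integration by parts with $\langle\partial_yf\rangle^{-2}(1-i\partial_yf\cdot\partial_y)$ gains $\langle x\rangle^{-1}$, while each $x$-derivative costs at most $\langle y\rangle$.

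Let $K\ge3$ be odd. For $1\le k\le K$, let
$$f_k(x,y)=(-1)^{k-1}x\cdot y+J_k(x,y),$$
where the $J_k$ are real and lie in a bounded set $\mathcal B\subset S^{1,1}$. For $z=(z_0,\dots,z_K)\in(\mathbb R^n)^{K+1}$, put
$$\psi(z)=\sum_{k=1}^K f_k(z_{k-1},z_k),\qquad Z=Z(x,\xi)=\{z:\ z_0=x,\ z_K=\xi\}.$$

**Theorem 2.** *Suppose that $\varepsilon:=n\sum_k|J_k|_2\le\frac1{16}$. Then $\psi|_Z$ has exactly one critical point $z^*(x,\xi)$, and $\phi(x,\xi)=\psi(z^*)$ is a phase with $|\phi-x\cdot\xi|_2\le8\varepsilon$.*

*If $b_k\in S^{m_k,\mu_k}$ and $s\ge\sum(|m_k|+|\mu_k|)$ is an integer, then*
$$T(f_1,b_1)\cdots T(f_K,b_K)=T(\phi,a),\qquad |a|_l^{m,\mu}\le C^K\prod_k|b_k|_{l'}^{m_k,\mu_k}.$$
*Here $(m,\mu)=\sum_{k\text{ odd}}(m_k,\mu_k)+\sum_{k\text{ even}}(\mu_k,m_k)$, the index $l'$ is as in Theorem 1, and $C=C(n,l,s,\mathcal B)$.*

**Proof of Theorem 1.** Let $\mathcal F=T(-x\cdot y,1)$ be the unitary Fourier transform. Since $\operatorname{Op}_\varphi(a)=T(\varphi,a)\mathcal F$, we have
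$$A_1\cdots A_M=\big[T(\varphi_1,a_1)\,\mathcal F\,T(\varphi_2,a_2)\cdots\mathcal F\,T(\varphi_M,a_M)\big]\mathcal F .$$
The bracket is a chain of length $2M-1$ with $\varepsilon\le n\tau$, and its critical value is $\Phi_M$ by definition. Theorem 2 gives (ii) and (iii). Applied to subproducts, it gives the assertions about $\Phi_j$ and $\Phi_{M,j}$.

The factorizations in (i) telescope, so it remains to identify their factors. By the chain rule, taking a critical point first in some variables and then in the others produces a critical point in all of them. Uniqueness therefore gives
$$\Phi_{j-1}\sharp\varphi_j=\Phi_j,\qquad \varphi_j\sharp\Phi_{M,j+1}=\Phi_{M,j}.$$
All chains here and in the rest of this proof have $\varepsilon\le16n^2\tau\le\frac1{16}$. By Theorem 2, the operators $I_{\Phi_{j-1}}A_j$ and $A_jI_{\Phi_{M,j+1}}$ have the form $\operatorname{Op}_\Phi(c)$ with $c\in S^{m_j,\mu_j}$, where $\Phi=\Phi_j$ and $\Phi=\Phi_{M,j}$ respectively.

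Write $f^t(x,y)=f(y,x)$. For $q\in S^{0,0}$,
$$\operatorname{Op}_\Phi(c)\operatorname{Op}_\Phi(q)^*=\big[T(\Phi,c)\,T(-\Phi^t,\bar q^{\,t})\,\mathcal F^{-1}\big]\mathcal F,$$
$$\operatorname{Op}_\Phi(q)^*\operatorname{Op}_\Phi(c)=\big[\mathcal F^{-1}\,T(-\Phi^t,\bar q^{\,t})\,T(\Phi,c)\big]\mathcal F .$$
These brackets are chains of length three, with phases
$$\Phi(x,\eta)-\Phi(y,\eta)+y\cdot\xi\qquad\text{and}\qquad x\cdot\eta-\Phi(y,\eta)+\Phi(y,\xi).$$
Since $\|\partial_x\partial_\xi\Phi-I\|\le\frac12$, stationarity in $\eta$ forces $y=x$ in the first, and stationarity in $y$ forces $\eta=\xi$ in the second. Both critical values are therefore $x\cdot\xi$. Theorem 2 gives $R_j,R_{M,j}\in\operatorname{Op}(S^{m_j,\mu_j})$. ∎

## 3. Proof of Theorem 2

Constants never depend on $K$, $x$ or $\xi$. Fix $(x,\xi)$ and set
$$\bar z=(x,\xi,x,\xi,\dots,x,\xi),\qquad r_k=\langle\bar z_k\rangle,\qquad \rho_k=\langle z_k\rangle,\qquad \lambda=\langle x\rangle\langle\xi\rangle=r_kr_{k+1}.$$
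We use the norm $\|v\|=\max_k|v_k|/r_k$ on $(\mathbb R^n)^{K+1}$, and the ball
$$B=\{z\in Z:\ \|z-\bar z\|\le\tfrac12\}.$$
On $B$ we have $\frac12r_k\le\rho_k\le\frac32r_k$. For $\gamma=(\gamma',\gamma'')$, put $D^\gamma=\langle x\rangle^{|\gamma'|}\langle\xi\rangle^{|\gamma''|}\partial_x^{\gamma'}\partial_\xi^{\gamma''}$.

Let $\partial_k$ be the gradient in $z_k$, and let $\mathcal J(z)=\sum_kJ_k(z_{k-1},z_k)$. The gradient of $\psi|_Z$ has components
$$g_k=\partial_k\psi=(-1)^k(z_{k+1}-z_{k-1})+\partial_k\mathcal J,\qquad 0<k<K. \tag{1}$$

### Step 1. The critical point

For even $k$, let $E_k$ be the set of odd $j$ with $0<j<k$. For odd $k$, let it be the set of even $j$ with $k<j<K$. Define $G=(G_0,\dots,G_K)$ by $G_k=\sum_{j\in E_k}\partial_j\mathcal J$, so that $G_0=G_K=0$. Summing (1) gives
$$\bar z_k+G_k(z)-z_k=\sum_{j\in E_k}g_j(z). \tag{2}$$
Thus the critical points are exactly the solutions of $z=\bar z+G(z)$.

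Each $J_i$ contributes at most one term to $G_k$. If its two variables are $z_j$ and $z_{j'}$, in either order, then
$$|\partial_jJ_i|\le n|J_i|_2\,\rho_{j'},\qquad |d(\partial_jJ_i)v|\le n|J_i|_2\big(|v_{j'}|+\rho_{j'}\rho_j^{-1}|v_j|\big).$$
Sum these bounds, and the corresponding symbol bounds for higher derivatives. With $\Lambda_p=\sum_i|J_i|_p$, we get
$$\|G(z)\|\le\varepsilon(1+\|z-\bar z\|)\ \text{ on }Z,\qquad \|dG\|\le4\varepsilon,\quad\|d^pG\|\le C_p\Lambda_{p+1}\ \text{ on }B. \tag{3}$$
So $\bar z+G$ is a contraction of $B$ into itself. Its fixed point $z^*$ satisfies $\|z^*-\bar z\|\le\frac1{15}$.

We claim that on all of $Z$,
$$\|z-z^*\|\le2\|z-\bar z-G(z)\|\le2\sum_{0<j<K}|g_j(z)|/r_{j+1}. \tag{4}$$
The second inequality follows from (2). On $B$, the first follows from $\|dG\|\le\frac14$. If instead $t=\|z-\bar z\|>\frac12$, then $\|z-z^*\|\le\frac32t$, while $\|z-\bar z-G(z)\|\ge t-\frac{1+t}{16}\ge\frac34t$. This proves (4). In particular, $z^*$ is the only critical point.

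By the implicit function theorem, $z^*$ is smooth in $(x,\xi)$. Differentiate $z^*=\bar z+G(z^*)$, using $\|(I-dG)^{-1}\|\le2$ and $\|D^\gamma\bar z\|\le1$. This gives $\|D^\gamma z^*\|\le2$ for $|\gamma|=1$. By (3) and induction, $\|D^\gamma z^*\|$ is bounded in general by a polynomial in $\Lambda_{|\gamma|+1}$ with coefficients independent of $K$. Since $\Lambda_p\le C_pK$,
$$\|D^\gamma z^*\|\le C_\gamma^K. \tag{5}$$

Because $z^*$ is critical, $\partial_x\phi=\partial_0\psi(z^*)$ and $\partial_\xi\phi=\partial_K\psi(z^*)$. Also, $(\psi-\mathcal J)|_Z$ is quadratic, with critical point $\bar z$ and critical value $x\cdot\xi$. Hence
$$\partial_x\phi-\xi=\sum_{j\text{ even}}\partial_j\mathcal J(z^*),\qquad \partial_\xi\phi-x=\sum_{j\text{ odd}}\partial_j\mathcal J(z^*),$$
$$\phi-x\cdot\xi=\mathcal J(z^*)-\tfrac12\,d\mathcal J(z^*)(z^*-\bar z).$$
The last expression has modulus at most $2\varepsilon\lambda$. The two sums, taken over $0\le j\le K$, obey the same bounds (3) as $G_1$ and $G_{K-1}$. The chain rule now gives
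$$|\phi-x\cdot\xi|_2\le8\varepsilon,\qquad |\phi-x\cdot\xi|_p\le\Lambda_pP_p(\Lambda_p)\quad(p\ge2), \tag{6}$$
with polynomials $P_p$ depending only on $n$ and $p$. This proves the assertions about the phase.

### Step 2. One weight controls all losses

On $Z$ define, for $0<k<K$,
$$\sigma_k=\rho_{k-1}+\rho_{k+1},\qquad \delta_k=(\rho_k/\sigma_k)^{1/2},\qquad w_k=\langle\delta_kg_k\rangle,\qquad W=\prod_{0<k<K}(4w_k).$$
Also put $\kappa=\max_k\max(\rho_k/r_k,\,r_k/\rho_k)$. Integration by parts will gain powers of $W$, so we bound the other quantities in terms of $W$.

The basic observation is
$$\sigma_k\le16\,w_k^2\min(\rho_{k-1},\rho_{k+1}). \tag{7}$$
This is clear if the minimum is at least $\sigma_k/4$. Otherwise $|z_{k+1}-z_{k-1}|\ge|\rho_{k+1}-\rho_{k-1}|\ge\sigma_k/2$. Since $|\partial_k\mathcal J|\le\sigma_k/16$, formula (1) gives $|g_k|\ge\sigma_k/4$. Then $16w_k^2\ge\rho_k\sigma_k\ge\sigma_k$, which proves (7).

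Multiplying (7) over the indices in $E_k$ compares $\rho_k$ with $r_k$ and gives $\kappa\le W^2$. The definition of $\delta_k$ gives
$$\frac1{2\kappa}\le\frac{\lambda^{1/2}\delta_k}{r_k}\le\kappa,$$
so $|g_j|/r_{j+1}\le2\kappa w_j\lambda^{-1/2}$. Insert this in (4) and use $\sum4w_j\le W$. Altogether,
$$\kappa\le W^2,\qquad \delta_k/r_k\le W^3\lambda^{-1/2},\qquad \|z-z^*\|\le W^3\lambda^{-1/2}. \tag{8}$$

Next we show that, with $dz=dz_1\cdots dz_{K-1}$,
$$\int_ZW^{-6n-5}\,dz\le C^K. \tag{9}$$
Use the variables
$$v_1=(r_0/r_1)^{1/2}(z_1-z_1^*),\qquad v_{k+1}=(\rho_k/\rho_{k-1})^{1/2}g_k\quad(1\le k\le K-2).$$
This change of variables is triangular, since $v_k$ depends only on $z_1,\dots,z_k$. It is injective, since $\partial_{k+1}g_k$ differs from $(-1)^kI$ by at most $\frac1{16}$ in norm. The scalar factors telescope, so the modulus of its Jacobian is at least
$$2^{-nK}(\rho_{K-2}/r_{K-2})^{n/2}\ge2^{-nK}W^{-n}.$$
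By (8), $\langle v_1\rangle\le2W^3$, and by (7), $\langle v_{k+1}\rangle\le4w_k^2$. Hence $\prod_k\langle v_k\rangle\le W^5$. The integral in (9) is therefore at most $2^{nK}\int\prod_k\langle v_k\rangle^{-n-1}dv\le C^K$.

### Step 3. Integration by parts

From now on, $\alpha=(\alpha_1,\dots,\alpha_{K-1})$ is a multi-index in the variables of $Z$, and $\beta=(\beta_0,\dots,\beta_K)$ is one in all the variables. Write $\delta^\alpha=\prod\delta_k^{|\alpha_k|}$, and define $\rho^\beta$ and $r^\beta$ in the same way.

If $0<j<K$ and $j\in\{k-1,k\}$, then
$$\delta_j/\rho_j=(\rho_j\sigma_j)^{-1/2}\le(\rho_{k-1}\rho_k)^{-1/2}\le1 .$$
Two such factors cancel the size $\rho_{k-1}\rho_k$ of $f_k\in S^{1,1}$. Thus, everywhere on $Z$,
$$\delta^\alpha\rho^\beta\,|\partial^{\alpha+\beta}f_k(z_{k-1},z_k)|\le|f_k|_{|\alpha+\beta|}\qquad\text{if }|\alpha|\ge2. \tag{10}$$

Fix $N=16l+2s+6n+5$, so that $l'=l+2N$. For a smooth function $h$ on $Z$, put
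$$[h](z)=\max\big\{\delta^\alpha|\partial^\alpha h(z)|:\ |\alpha_k|\le N\text{ for every }k\big\}.$$
Leibniz' rule gives $[h_1h_2]\le2^{NK}[h_1][h_2]$. We claim that for $h\in C_c^\infty(Z)$,
$$\Big|\int_Ze^{i\psi}h\,dz\Big|\le C^K\sup_Z\ W^{-16l-2s}\,[h]. \tag{11}$$

Write $c\in S(\omega)$ if $\delta^\alpha|\partial^\alpha c|\le C_{|\alpha|}\,\omega$ for all $\alpha$. Then $S(\omega)S(\omega')\subset S(\omega\omega')$, and $\partial_k$ maps $S(\omega)$ to $S(\omega/\delta_k)$. Since $\delta_j\le\rho_j$, we have $\delta_k\in S(\delta_k)$. By (10) and the definition of $w_k$, we have $g_k\in S(w_k/\delta_k)$. It follows that $w_k^{\pm2}\in S(w_k^{\pm2})$.

The operator
$$L_k=w_k^{-2}\big(1-i\delta_k^2\,g_k\cdot\partial_k\big)$$
satisfies $L_ke^{i\psi}=e^{i\psi}$. Its coefficients of order zero and one lie in $S(1/w_k)$ and $S(\delta_k/w_k)$ respectively. Hence
$$({}^tL_k)^N=\sum_{|\alpha_k|\le N}c_{k,\alpha_k}\partial_k^{\alpha_k},\qquad c_{k,\alpha_k}\in S\big(\delta_k^{|\alpha_k|}w_k^{-N}\big),$$
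where $c_{k,\alpha_k}$ depends only on $z_{k-1},z_k,z_{k+1}$.

Expand $({}^tL_1)^N\cdots({}^tL_{K-1})^Nh$ using this formula. A derivative $\partial_k$ can fall only on $h$ or on a coefficient of the next operator. So there are at most $C^K$ terms, each bounded by $C^KW^{-N}[h]$. Integration by parts and (9) give (11).

### Step 4. The symbol estimate

Assume first that every $b_k$ has compact support, and put $b(z)=\prod_kb_k(z_{k-1},z_k)$. By Fubini's theorem, the product of the operators is $T(\phi,a)$, where
$$a(x,\xi)=(2\pi)^{-n(K-1)/2}\int_Ze^{i(\psi-\phi)}b\,dz .$$
Before differentiating in $(x,\xi)$, substitute $z=z^*(x,\xi)+y$ with $y_0=y_K=0$. For a smooth function $H$ of $(z_0,\dots,z_K)$, define
$$H^{(\gamma)}(z)=D^\gamma\big(H(z^*+y)\big)\big|_{y=z-z^*},\qquad z\in Z.$$
For $|\gamma|\le l$, the chain rule and (5) give
$$H^{(\gamma)}=\sum_{|\beta|\le|\gamma|}e_{\gamma\beta}\,r^\beta\partial^\beta H,\qquad \sum_\beta|e_{\gamma\beta}|\le C^K, \tag{12}$$
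with coefficients $e_{\gamma\beta}$ that are constant on $Z$.

Put $h_\gamma=\psi^{(\gamma)}-\psi^{(\gamma)}(z^*)$, and note that $\psi^{(\gamma)}(z^*)=D^\gamma\phi$. Apart from the factor $(2\pi)^{-n(K-1)/2}$, the derivative $D^\gamma a$ is a sum of at most $C$ integrals
$$\int_Ze^{i(\psi-\phi)}\,b^{(\gamma_0)}h_{\gamma_1}\cdots h_{\gamma_p}\,dz,\qquad \gamma_0+\dots+\gamma_p=\gamma,\quad\gamma_1,\dots,\gamma_p\ne0. \tag{13}$$
We estimate the two kinds of factors.

*The amplitude.* Each $b_k$ depends on only two of the variables, so it receives at most $l+2N=l'$ derivatives in $[b^{(\gamma)}]$. We have
$$\delta^\alpha\le\rho^\alpha,\qquad r^\beta\le\kappa^{|\beta|}\rho^\beta,\qquad \prod_k\rho_{k-1}^{m_k}\rho_k^{\mu_k}\le\kappa^s\langle x\rangle^m\langle\xi\rangle^\mu .$$
With (12) and $\kappa\le W^2$, these give
$$[b^{(\gamma)}]\le C^KW^{2|\gamma|+2s}\langle x\rangle^m\langle\xi\rangle^\mu\prod_k|b_k|_{l'}^{m_k,\mu_k}. \tag{14}$$

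*The phase factors.* We claim that
$$[h_\gamma]\le C^KW^{16|\gamma|}\qquad(1\le|\gamma|\le l). \tag{15}$$
For $|\alpha|\ge2$, (10) and (12) give $\delta^\alpha|\partial^\alpha h_\gamma|\le C^K\kappa^{|\gamma|}$, which suffices.

For $|\alpha|\le1$ we use that $h_\gamma$ vanishes to second order at $z^*$. Indeed, $h_\gamma(z^*)=0$ and $\partial_kh_\gamma(z^*)=D^\gamma\big(g_k(z^*)\big)=0$. By (12), $f_k\in S^{1,1}$ and $\rho_{k-1}\rho_k\le\kappa^2\lambda$, we have
$$r^\alpha|\partial^\alpha h_\gamma|\le C^K\lambda\,\kappa^{|\gamma|+4}\qquad(|\alpha|\le2).$$
This improves to
$$r^\alpha|\partial^\alpha h_\gamma|\le C^K\lambda\,\kappa^{|\gamma|+4}\,\|z-z^*\|^{2-|\alpha|}\qquad(|\alpha|\le1).$$
On the convex set $B$, where $\kappa\le2$, the improvement is Taylor's formula. Outside $B$ it is trivial, because there $\|z-z^*\|\ge\frac13$.

Multiply by $\delta^\alpha/r^\alpha$ and apply (8). The powers of $\lambda$ cancel, leaving $C^KW^{2|\gamma|+14}\le C^KW^{16|\gamma|}$. This proves (15).

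By (14) and (15), the product in (13) loses at most $W^{16l+2s}$. Hence (11) gives
$$|D^\gamma a|\le C^K\langle x\rangle^m\langle\xi\rangle^\mu\prod_k|b_k|_{l'}^{m_k,\mu_k}\qquad(|\gamma|\le l),$$
which is the required estimate.

### Step 5. General amplitudes

Choose $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$, and let $b_k^\nu(x,y)=\chi(x/\nu)\chi(y/\nu)b_k(x,y)$ for $\nu\ge1$. Then $|b_k^\nu|_p^{m_k,\mu_k}\le C_p|b_k|_p^{m_k,\mu_k}$, and $b_k^\nu\to b_k$ in $S^{m_k+1,\mu_k+1}$.

By Step 4, the corresponding symbols $a^\nu$ satisfy the required estimates uniformly in $\nu$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^\infty$ to a symbol $a$ satisfying the same estimates. For $u\in\mathcal S$, pass to the limit in
$$T(f_1,b_1^\nu)\cdots T(f_K,b_K^\nu)u=T(\phi,a^\nu)u .$$
On the left use the continuity noted at the start of Section 2, and on the right use dominated convergence. This proves Theorem 2, and with it Theorem 1. ∎

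## 4. Complement: the inverses in (i) exist

Theorem 1(i), like its original, takes $q_j$ and $q_{M,j}$ as given. Their existence is a separate result [1, Theorem 4.1], which was not needed above. For completeness we derive it by the usual Kuranishi substitution, using two standard facts.

* **Calderón–Vaillancourt [4].** The operator with kernel $(2\pi)^{-n}\int e^{i(x-y)\cdot\zeta}c(x,y,\zeta)\,d\zeta$ has $L^2$ operator norm at most $C_n\max_{|\alpha|\le d}\sup|\partial^\alpha c|$, for some $d=d(n)$.
* **Spectral invariance [9].** If $P\in\operatorname{Op}(S^{0,0})$ is invertible on $L^2$, then $P^{-1}\in\operatorname{Op}(S^{0,0})$.

Assume, as in [1, (3.2)], that $\sum_j|J_j|_p\le c_p\tau$, and take $p=d+2$. Let $\Phi=x\cdot\xi+J$ be any of the $\Phi_j$ or $\Phi_{M,j}$. By (6), $|J|_p=O(\tau)$. Write
$$\Phi(x,\xi)-\Phi(y,\xi)=(x-y)\cdot\zeta,\qquad \zeta=\xi+\int_0^1(\partial_xJ)(y+t(x-y),\xi)\,dt .$$
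Then $\partial_{x,y}^\alpha\partial_\xi^\beta(\zeta-\xi)=O(\tau\langle\xi\rangle^{1-|\beta|})$ for $|\alpha|+|\beta|<p$. For small $\tau$, the map $\xi\mapsto\zeta$ is therefore a diffeomorphism whose inverse obeys the same bounds.

It follows that $I_\Phi I_\Phi^*-I$ has amplitude $\det(\partial\xi/\partial\zeta)-1$, and hence has norm $O(\tau)$ on $L^2$. The same argument with $x$ and $\xi$ exchanged applies to $\mathcal F(I_\Phi^*I_\Phi-I)\mathcal F^{-1}$. So $I_\Phi$ is invertible on $L^2$ once $\tau$ is small in terms of $n$ and $c_p$.

By Section 2, $P=I_\Phi I_\Phi^*$ lies in $\operatorname{Op}(S^{0,0})$, and by spectral invariance so does $P^{-1}$. Theorem 2 gives $P^{-1}I_\Phi=\operatorname{Op}_\Phi(q)$ with $q\in S^{0,0}$. Then $\operatorname{Op}_\Phi(q)^*=I_\Phi^*P^{-1}$ is the two-sided inverse of $I_\Phi$, and $\operatorname{Op}_\Phi(q)$ is the two-sided inverse of $I_\Phi^*$.
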